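# Normal modes of the spectra of sparse random networks: exact exponent and amplitude of the scree diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** Singular value decomposition of the spectra of Erdős–Rényi networks shows, numerically, a crossover from the Poisson law $\lambda_k\propto1/k^2$ to the law $\lambda_k\propto1/k$ of the Gaussian orthogonal ensemble. We analyze this scree diagram rigorously for networks with Gaussian self-edges, with or without random edge weights, at every fixed average degree $\xi$. We prove that $\lambda_k\asymp1/k^2$ up to mode numbers proportional to the network size $N$. This rules out an asymptotic crossover at $k\propto\sqrt N$. For $N\to\infty$ we obtain the exact law $\lambda_k\sim(\pi k)^{-2}\big(\int\sqrt{\rho_{\rm pp}/\rho}\,dE\big)^2$, where $\rho_{\rm pp}/\rho$ is the fraction of localized states at energy $E$. Delocalization therefore changes the amplitude and not the exponent. We also determine the amplitude at large $\xi$.

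## I. INTRODUCTION

An ensemble of ordered spectra can be treated as a multivariate time series and resolved into normal modes by singular value decomposition (SVD) [1,2]. The plot of the partial variances $\lambda_k$ against $k$ is called the scree diagram. It requires no unfolding, and it follows $1/k^2$ for Poisson spectra and $1/k$ for the Gaussian orthogonal ensemble (GOE).

Torres-Vargas, Fossion and Méndez-Bermúdez [3] applied this method to Erdős–Rényi (ER) networks with $N\le2000$ vertices. They observed a crossover between the two laws as the average degree $\xi$ increases. They related it to the crossover mode $k_\times\propto\sqrt N$ found numerically by Jackson *et al.* [4].

Analytical work has addressed other quantities. At fixed $\xi$, smooth linear statistics obey a central limit theorem [5]. Number variances and the covariance of the counting function have been computed with the nonrigorous replica method [6,7], and the level compressibility has been linked heuristically to the structure of the eigenfunctions [8]. For unweighted networks, extended states exist at large fixed $\xi$ [9], and local GOE statistics have recently been proved when $\xi\to\infty$ with $N$ [10]. These results do not determine the scree diagram. Its high modes probe arbitrarily small energy differences, over a window that may contain mobility edges.

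In this work we treat the two weighted ensembles of Ref. [3] at every fixed $\xi>0$. We prove that the exponent is 2 for all $k\le cN$ (Theorem 1), and that

$$
\lim_{k\to\infty}\lim_{N\to\infty}k^2\lambda_k^{(N)}=\frac{\mathcal A^2}{\pi^2},\qquad 
\mathcal A=\int_{E_-}^{E_+}\sqrt{\frac{\rho_{\rm pp}(E)}{\rho(E)}}\,dE \tag{1}
$$

(Theorem 2). Here $[E_-,E_+]$ is the retained part of the spectrum, $\rho$ is the density of states, and $\rho_{\rm pp}$ is the contribution of localized states to it. Theorem 3 describes how $\mathcal A$ depends on $\xi$.

Section II defines the ensembles and studies their local limit. Section III treats the number variance and the covariance of the counting function. The three theorems are proved in Sec. IV, and Sec. V concludes.

## II. NETWORK SPECTRA AND THEIR LOCAL LIMIT

### A. Singular value decomposition

Let $H$ be a real symmetric $N\times N$ matrix with independent entries on and above the diagonal. The diagonal entries $V_x$ have the standard Gaussian density $\nu$. An off-diagonal entry is a copy of $w$ with probability $\xi/N$, and is zero otherwise. We assume that $w\ne0$ almost surely and that all moments of $w$ are finite. Up to scale, Gaussian $w$ gives the *fully random-weighted ER networks* of Ref. [3], and $w=1$ gives its *ER networks with random-weighted self-edges*.

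Let $E_1<\dots<E_N$ be the eigenvalues, which are almost surely distinct. Let $\mathcal N(E)$ count those not exceeding $E$, and $\mathcal N(I)$ those in $I$. Fix $0<\tau<1/2$ and retain the indices $\tau N\le i\le(1-\tau)N$; Ref. [3] uses $\tau=0.025$.

The rows of the data matrix $\mathbf X$ are $M$ independent retained spectra, and its singular values are $\sigma_1\ge\sigma_2\ge\cdots$. We write $\lambda_1^{(N)}\ge\lambda_2^{(N)}\ge\cdots$ for the eigenvalues of the covariance matrix of a row. The mean row contributes rank one, so $\lambda_k^{(N)}\le\lim_{M\to\infty}\sigma_k^2/M\le\lambda_{k-1}^{(N)}$.

Throughout, $N$ is large and $z=E+i\eta$ ranges over a bounded subset of the upper half-plane. Constants $c,C>0$ may depend on this set, on $\xi$, on $\tau$ and on the law of $w$.

### B. Cavity equation

Let $G_{xy}=(H-z)^{-1}_{xy}$, and let a superscript $(x)$ denote removal of the vertex $x$. We use the standard identities

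$$
G_{xx}=\frac1{V_x-Y_x},\qquad G_{yy'}=G^{(x)}_{yy'}+\frac{G_{yx}G_{xy'}}{G_{xx}},\qquad \eta\sum_y|G_{xy}|^2=\operatorname{Im}G_{xx}, \tag{2}
$$

where $Y_x=z+\sum_{y,y'\ne x}H_{xy}G^{(x)}_{yy'}H_{y'x}$. Integration over $V_x$ gives

$$
\mathbb E\operatorname{Im}G_{xx}\le C,\qquad \mathbb P(|G_{xx}|>r)\le C/r. \tag{3}
$$

The network converges locally to the weighted Galton–Watson tree with Poisson$(\xi)$ offspring and root $o$. This tree is unimodular, its operator is almost surely essentially self-adjoint, and the analytic function $G_{xx}$ converges in law to $G:=G_{oo}$ [11,12]. Equations (2) and (3) hold on the tree, and

$$
G=\frac1{V-Y},\qquad Y=z+\sum_iw_i^2G_i . \tag{4}
$$

The sum runs over the children of $o$, and the $G_i$ are independent copies of $G$. By (3), $Y-z$ is tight, uniformly in $z$.

Let $\mu$ be the spectral measure at $o$ and $\mu_{\rm pp}$ its pure point part. We write $\rho$ and $\rho_{\rm pp}$ for the densities of $\mathbb E\mu$ and $\mathbb E\mu_{\rm pp}$, and $m(z)=\mathbb EG$. Isolated roots give $\rho\ge\rho_{\rm pp}\ge e^{-\xi}\nu$. The energies $E_-$ and $E_+$ are the quantiles of $\rho$ of orders $\tau$ and $1-\tau$.

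We use the Bessel form of the cavity equation [13,14]. Put $b(x)=\sqrt xJ_1(2\sqrt x)$ and $B(x)=\mathbb E\,b(w^2x)$. Then $B(0)=0$, $B'(0)=\mathbb Ew^2$, and every derivative of $B$ is bounded on $[0,\infty)$. The power series of $b$ gives, for $\operatorname{Im}y>0$,

$$
\int_0^\infty b(ts)e^{isy}\frac{ds}s=1-e^{-it/y},\qquad \int_0^\infty b(ts)e^{isy}ds=-\frac t{y^2}e^{-it/y}. \tag{5}
$$

Define $\chi(g)(t)=\xi(\mathbb E_we^{itw^2g}-1)$. This is a bounded Lipschitz map from the upper half-plane to $\mathcal H=L^2(\mathbb R_+,e^{-t}dt)$. Put

$$
u_z=\mathbb E\chi(G),\qquad \psi_z(s)=\mathbb Ee^{is(Y-V)}=e^{isz-s^2/2+u_z(s)}.
$$

Then $m=i\int_0^\infty\psi_z\,ds$. By (5), $u_z=\Phi_z(u_z)$, where

$$
\Phi_z(u)(t)=-\xi\int_0^\infty B(ts)\,e^{isz-s^2/2+u(s)}\frac{ds}s . \tag{6}
$$

The linearization $L_zv(t)=-\xi\int_0^\infty B(ts)\psi_z(s)v(s)\,ds/s$ is Hilbert–Schmidt on $\mathcal H$. For $\operatorname{Re}u\le0$, Taylor's formula gives

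$$
\|\Phi_z(u)-u_z-L_z(u-u_z)\|\le C\|u-u_z\|^2. \tag{7}
$$

**Lemma 1.** *We have $\|(1-L_z)^{-1}\|\le C$, uniformly as $\eta\downarrow0$. Consequently $\rho$ is locally Lipschitz.*

*Proof.* Suppose the bound fails along a sequence $z_n$. By (6), every $t$-derivative of $u_{z_n}$ is uniformly bounded. Along a subsequence, $\psi_{z_n}\to\psi$ with all derivatives, each dominated by a multiple of $e^{-s^2/4}$. Then $L_{z_n}\to L$ in norm, and $v=Lv$ for some $v\ne0$. This $v$ vanishes at 0 and has bounded derivatives.

Put $p(\zeta)=\int_0^\infty\psi ve^{is\zeta}ds$, and define $p_n$ with $\psi_{z_n}$ in place of $\psi$. The entire function $p$ is nonzero, since $Lv\neq0$. Two integrations by parts give, for $\operatorname{Im}\zeta\ge0$,

$$
|p(\zeta)|\le\frac C{1+|\zeta|^2},\qquad |p_n(\zeta)-p(\zeta)|\le\frac{o(1)}{1+|\zeta|^2}. \tag{8}
$$

Write $y=Y(z_n)+\zeta-V$. Inserting $v=Lv$ in $p_n$ and using (5), we find

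$$
p_n(\zeta)=\xi\,\mathbb Ef_w(y),\qquad f_w(y)=w^2y^{-2}p(-w^2/y).
$$

We compare this with the positive operator $P_nh(\zeta)=\xi\,\mathbb E[w^2|y|^{-2}h(-w^2/y)]$. Let $\pi_n(d\zeta)$ be proportional to $\operatorname{Im}\zeta\;\mathbb P(w^2G(z_n)\in d\zeta)$, normalized by $\int(1+|\zeta|^2)^{-1}d\pi_n=1$. Since $|G|^2\sum_iw_i^2\operatorname{Im}G_i\le\operatorname{Im}G$, the Mecke formula for the Poisson sum in (4) gives

$$
\int P_nh\,d\pi_n\le\int h\,d\pi_n\qquad(h\ge0). \tag{9}
$$

Take $h$ to be the indicator of $|\zeta|\le1$. By tightness there is $R\ge1$ such that $P_nh(\zeta)\ge c|\zeta|^{-2}$ for $|\zeta|\ge R$. Then (9) and the normalization imply $\pi_n(|\zeta|\le R)\ge c$.

Next, $|f_w(y)|\le Cw^2/(|y|^2+w^4)$. By Cauchy's theorem, $f_w$ has integral zero along every horizontal line in the closed upper half-plane. Its phase is therefore not constant on any such line, and

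$$
\int\nu(V)|f_w(y_0-V)|\,dV-\Big|\int\nu(V)f_w(y_0-V)\,dV\Big|>0 .
$$

The left side is continuous in $w\ne0$ and $\operatorname{Im}y_0\ge0$. Tightness gives $P_n|p|-|p_n|\ge c$ on $|\zeta|\le R$, and this difference is nonnegative everywhere. By (9) and (8),

$$
\int|p|\,d\pi_n\ge\int P_n|p|\,d\pi_n\ge\int|p_n|\,d\pi_n+c=\int|p|\,d\pi_n+c+o(1),
$$

a contradiction. Finally, $\partial_zu_z=(1-L_z)^{-1}(\partial_z\Phi_z)(u_z)$ is bounded, and hence so is $m'(z)$. ∎

### C. Localized and extended states

Write $Y(E)=Y(E+i0)$ and $Y'(E)=\lim_{\eta\downarrow0}\operatorname{Im}Y(E+i\eta)/\eta\in[1,\infty]$. We discard a null set of energies, so that all Green functions have finite boundary values almost surely.

Let $\omega_y$ be the Cauchy law with center $\operatorname{Re}y$ and width $\operatorname{Im}y$, which is a point mass for real $y$. Write $\mu_V$ for $\mu$ as a function of the root weight. Rank-one perturbation theory [15] gives

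$$
\mu_V(dE)\,dV=\omega_{Y(E)}(dV)\,dE,\qquad \rho_{\rm pp}(E)=\mathbb E[\nu(Y(E));\,Y'(E)<\infty]. \tag{10}
$$

Let $q$ be the probability that the tree is finite. The only solutions of

$$
p=1-e^{-\xi p} \tag{11}
$$

in $[0,1]$ are $0$ and $1-q$.

The next proof combines mass transport with two devices used by Aizenman and Warzel [16]: a zero–one law, and the comparison of $\operatorname{Im}Y$ with its own quantiles.

**Lemma 2.** *For almost every $E$, almost surely, either $\operatorname{Im}Y(E)>0$ or $Y'(E)<\infty$.*

*Proof.* The variable $\Gamma=\operatorname{Im}Y(E+i\eta)$ obeys

$$
\Gamma=\eta+\sum_iw_i^2|G_i|^2\Gamma_i, \tag{12}
$$

and the coefficients have finite nonzero limits as $\eta\downarrow0$. Hence the probabilities of the events $\{\operatorname{Im}Y(E)>0\}\subset\{Y'(E)=\infty\}$ both solve (11). If the lemma fails at $E$, then $\Gamma\to0$ almost surely and $\mathcal S=\{Y'(E)=\infty\}$ has probability $1-q>0$.

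The vector $\phi(x)=G_{ox}/G_{oo}$ does not depend on $V_o$ and has a pointwise limit $\phi_0$. On $\mathcal S$ we have $\phi_0\notin\ell^2$. Otherwise $\phi_0$ would be an eigenvector for $V_o=Y(E)$, whereas $\mu_{V_o}(\{E\})\le\lim\eta/\Gamma=0$.

By (2), $p_x(y)=\eta|G_{xy}|^2/\operatorname{Im}G_{xx}$ is a probability on the tree. Call a vertex its *center* if every branch at that vertex has mass less than $1/2$. There is at most one center. Let $\mathcal B_\eta$ be the event that all the branch masses $w_i^2\operatorname{Im}G_i/\Gamma$ of $p_o$ at $o$ are at most $1/3$, and put

$$
T_\eta=\mathbb E_{V_o}\sum_x\operatorname{Im}G_{xx}\,\mathbf 1\{\|p_x-p_o\|_1<1/6\}.
$$

Let each $x$ send the mass $\operatorname{Im}G_{xx}$ to the center of $p_x$, if there is one. On $\mathcal B_\eta$, every $x$ counted in $T_\eta$ sends its mass to $o$. By unimodularity the expected masses sent and received by $o$ agree, so (3) gives $\mathbb E[T_\eta;\mathcal B_\eta]\le C$.

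Now restrict $V_o$ to $|V_o-\operatorname{Re}Y(z)|\le\Gamma$, where $\operatorname{Im}G_{oo}\ge1/(2\Gamma)\to\infty$. For fixed $x$ with $\phi_0(x)\neq0$, write

$$
\sqrt\eta\,G_{x\cdot}=\sqrt\eta\,G^{(o)}_{x\cdot}+\phi(x)\sqrt\eta\,G_{o\cdot}.
$$

The first vector has squared norm $\operatorname{Im}G^{(o)}_{xx}=O(1)$. The second has squared norm $|\phi(x)|^2\operatorname{Im}G_{oo}$. Uniformly in these $V_o$, we thus have $\|p_x-p_o\|_1\to0$ and eventually $\operatorname{Im}G_{xx}\ge|\phi_0(x)|^2/(4\Gamma)$. Hence $\liminf T_\eta\ge\frac12\nu(Y(E))\|\phi_0\|^2=\infty$ on $\mathcal S$. It follows that $\mathbb P(\mathcal S\cap\mathcal B_\eta)\to0$.

Let $y_\eta$ be a median of $\Gamma$ given $\mathcal S$, so that $y_\eta/\eta\to\infty$. For every $R$,

$$
\mathbb P\big(\mathcal S,\ R^{-1}\le w^2\operatorname{Im}G/y_\eta\le R\big)\to0,
$$

because a root with exactly $\lceil3R^2\rceil$ children, all of this kind, realizes $\mathcal S\cap\mathcal B_\eta$. Off $\mathcal S$ we have $\Gamma/y_\eta\to0$. Thus $\Gamma/y_\eta$ converges in law to a variable that equals $\infty$ with probability $(1-q)/2$ and $0$ otherwise. By (12), $(1-q)/2$ then solves (11), which is impossible. ∎

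Given the function $Y$ and two energies $E,E'$, let $U$ and $U'$ be independent with laws $\omega_{Y(E)}$ and $\omega_{Y(E')}$.

**Lemma 3.** *On bounded sets of energies the following hold.*

*(i) As $h\to0$, $Y(E+h)\to Y(E)$ in the measure $dE\otimes\mathbb P$. On $\{Y'(E)<\infty\}$, the value $Y(E+h)$ is real outside a set of vanishing measure, and $[Y(E+h)-Y(E)]/h\to Y'(E)$ in measure.*

*(ii) As $\epsilon\to0$, $\mathbb P(|U-U'|\le\epsilon|E-E'|)\to0$, uniformly in almost all $E,E'$.*

*Proof.* (i) The first claim is continuity of translations. For the second, put $S_R=\{E:Y'(E)\le R\}$ and $\tilde\mu=\sum_iw_i^2\mu_i$, where $\mu_i$ is the measure with Stieltjes transform $G_i$. For $E,E'\in S_R$,

$$
\frac{Y(E')-Y(E)}{E'-E}=1+\int\frac{\tilde\mu(dx)}{(x-E)(x-E')} .
$$

As $E'\to E$ within $S_R$, the functions $(x-E')^{-1}$ are bounded in $L^2(\tilde\mu)$ and converge pointwise, hence weakly. The quotient therefore tends to $Y'(E)$. Since $S_R\setminus(S_R-h)$ has locally vanishing measure, the claim follows on letting $R\to\infty$.

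(ii) The difference $U-U'$ has law $\omega_\zeta$ with $\zeta=Y(E)-\overline{Y(E')}$, and $\omega_\zeta([-r,r])\le Cr/|\zeta|$. It suffices to prove the claim for $\zeta$. By (4),

$$
\zeta=E-E'+\sum_iT_i,\qquad T_i=\frac{c_i}{p_i(V_i)},\qquad p_i(V)=(V-Y_i(E))(V-\overline{Y_i(E')}),
$$

where $c_i$ does not depend on $V_i$. By tightness we may assume that there are at most $R$ children and that all $|p_i(V_i)|\le R$.

Suppose $|\zeta|\le\epsilon|E-E'|$ with $\epsilon\le1/(4R)$. Then some $|T_i|\ge|E-E'|/(2R)$. The number $b_i=T_i-\zeta$ does not depend on $V_i$, and

$$
|p_i(V_i)-c_i/b_i|=|p_i(V_i)|\,|\zeta|/|b_i|\le4R^2\epsilon .
$$

A monic quadratic is this small only on a real set of length $O(R\sqrt\epsilon)$. The probability is therefore $O(R^2\sqrt\epsilon)$. ∎

## III. SPECTRAL FLUCTUATION MEASURES

### A. Number variance

**Proposition 4.** *For all intervals $I$ in a fixed bounded set,*

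$$
\mathbb E\Big(\mathcal N(I)-N\int_I\rho\Big)^2\le CN|I| .
$$

*Proof.* We follow the scheme of fluctuation averaging and stability used for local semicircle laws [17]. Let $\mathbb E_x$ average over row and column $x$. Put $Q_x=1-\mathbb E_x$ and $\hat u=N^{-1}\sum_x\chi(G_{xx})$. By (2),

$$
\sum_{y\ne x}|G_{yy}-G^{(x)}_{yy}|\le1/\eta. \tag{13}
$$

We first show that

$$
\big|\mathbb E_xe^{isY_x}-e^{isz+\hat u(s)}\big|\le C(1+s)^2\varepsilon_x,\qquad \varepsilon_x=\min\Big\{1,\frac{1+N^{-1}\operatorname{Im}\operatorname{Tr}G^{(x)}}{N\eta}\Big\}. \tag{14}
$$

Write $Y_x=Y_x^{\rm d}+Y_x^{\rm o}$, where $Y_x^{\rm o}$ collects the terms with $y\ne y'$. Both $Y_x$ and $Y_x^{\rm d}$ lie in the upper half-plane. We may therefore replace $e^{isY_x}$ by $e^{isY^{\rm d}_x}(1+isY^{\rm o}_x)$, with mean error at most

$$
s^2\,\mathbb E_x|Y_x^{\rm o}|^2\le Cs^2N^{-2}\sum_{y,y'}|G^{(x)}_{yy'}|^2=Cs^2\frac{\operatorname{Im}\operatorname{Tr}G^{(x)}}{N^2\eta}.
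$$

Put $\beta_y=\mathbb E_xe^{isH_{xy}^2G^{(x)}_{yy}}=1+N^{-1}\chi(G_{yy}^{(x)})(s)$. The leading term is $e^{isz}\prod_y\beta_y$, which by (13) equals $e^{isz+\hat u(s)}+O((1+s)/(N\eta))$. The linear term is the leading term times $is\sum_{y\ne y'}\alpha_yG^{(x)}_{yy'}\alpha_{y'}$, where

$$
\alpha_y=\beta_y^{-1}\,\mathbb E_x\big[H_{xy}e^{isH_{xy}^2G^{(x)}_{yy}}\big]=O(1/N).
$$

It is $O(s/(N\eta))$ because $\|G^{(x)}\|\le1/\eta$. This proves (14). Note that $\mathbb E\varepsilon_x^2\le\mathbb E\varepsilon_x\le C/(N\eta)$ by (3).

By (5) and (14),

$$
\mathcal R:=\hat u-\Phi_z(\hat u)=\frac1N\sum_xQ_x\chi(G_{xx})+O\Big(\frac1N\sum_x\varepsilon_x\Big). \tag{15}
$$

The $Q_x$ are commuting orthogonal projections. The mean square of the first term is thus at most $N^{-2}\sum_{x,y}\mathbb E\|Q_y\chi(G_{xx})\|^2$. For $y\ne x$ the summand is at most $C\,\mathbb E|G_{xx}-G_{xx}^{(y)}|$, so (13) gives $\mathbb E\|\mathcal R\|^2\le C/(N\eta)$.

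Fix $\eta_0$ so large that $\Phi_{E+i\eta_0}$ is $\frac12$-Lipschitz on $\{\operatorname{Re}u\le0\}$, and put $\mathcal R^*=\sup_{\eta\le\eta'\le\eta_0}\|\mathcal R(E+i\eta')\|$. Since $\mathcal R$ is analytic, the mean value inequality on each dyadic range of $\eta'$ gives $\mathbb E(\mathcal R^*)^2\le C/(N\eta)$.

Let $d=\|\hat u-u_z\|$. Lemma 1 and (7) give $d\le C(\|\mathcal R\|+d^2)$, and $d\le2\|\mathcal R\|$ at height $\eta_0$. If $\mathcal R^*$ is below a small constant, continuity in $\eta'$ yields $d\le C\mathcal R^*$. Otherwise the same bound holds because $d$ is bounded. Using (14) and $\mathbb E_xG_{xx}=i\int_0^\infty e^{-s^2/2}\mathbb E_xe^{isY_x}ds$, we obtain

$$
\mathbb Ed^2+\mathbb E|\mathbb E_xG_{xx}-m|^2\le C/(N\eta). \tag{16}
$$

Let $\mu_x$ be the spectral measure at $x$. Apply Stieltjes inversion along the three upper sides of the square with base $I$. By (16), $\mathbb E_x\mu_x(I)-\int_I\rho$ has root mean square at most $C\sqrt{|I|/N}$. For $Z=\mathcal N(I)-N\int_I\rho$ we have

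$$
\mathbb EZ^2=\sum_x\mathbb E\big[Q_x\mu_x(I)\,(\mathcal N(I)-\mathcal N^{(x)}(I))\big]+\sum_x\mathbb E\Big[\Big(\mathbb E_x\mu_x(I)-\int_I\rho\Big)Z\Big].
$$

By interlacing and (3), the first sum is at most $CN|I|$. The second is at most $C\sqrt{N|I|\,\mathbb EZ^2}$. ∎

### B. Covariance of the counting function

Changing one row and column changes $\mathcal N(E)$ by at most one. Azuma's inequality therefore gives

$$
\mathbb P\big(|\mathcal N(E)-\mathbb E\mathcal N(E)|>r\sqrt N\big)\le2e^{-r^2/2}. \tag{17}
$$

**Proposition 5.** *The kernels $N^{-1}\operatorname{Cov}(\mathcal N(E),\mathcal N(E'))$ converge locally uniformly to a kernel $\mathcal C$. On every bounded interval, $\partial_E\mathcal C$ differs by a trace-class operator from*

$$
K(E,E')=\mathbb E\big[\nu(U)\,\mathbf 1\{U<U'\}\big].
$$

*Proof.* The kernels are bounded by (17) and equicontinuous by Proposition 4. Let $\mathcal C$ be a limit point. At fixed $z$, Eqs. (7), (14) and (15) give

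$$
\frac1N\operatorname{Tr}(H-z)^{-1}-m=\frac1N\sum_xQ_x\big[G_{xx}+r_z(G_{xx})\big]+O_z(d^2+N^{-1}),
$$

where $r_z(g)=i\int_0^\infty\psi_z\,[(1-L_z)^{-1}\chi(g)]\,ds$. By Lemma 1, $r_z(g)$ is bounded uniformly in $g$ and $\eta$.

Multiply by $\int h\,(\mathcal N-\mathbb E\mathcal N)\,dE$, with $h$ real, bounded and compactly supported, and take expectations. The error vanishes as $N\to\infty$: by (17) the multiplier may be truncated at $N^{2/3}$, and then (16) applies.

Against $Q_x$, we may replace $\mathcal N-\mathbb E\mathcal N$ by $\mathcal N-\mathcal N^{(x)}$. The inertia formula for Schur complements identifies this difference as $\pi^{-1}\arg G_{xx}(E+i0)$. Its integral against $h$ is a continuous functional of the analytic function $G_{xx}$. Moreover, $\mathbb E_x[G_{xx}+r_z(G_{xx})]$ converges to a constant by (14) and (16). Local convergence now yields

$$
\iint\frac{\mathcal C(E,E')h(E')}{(E-z)^2}\,dE\,dE'=\operatorname{Cov}\Big(G+r_z(G),\int h\,\Xi\Big), \tag{18}
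$$

where $\Xi(E)=\pi^{-1}\arg G(E+i0)=\omega_{Y(E)}((V,\infty))$.

Equation (18) determines $\partial_E\mathcal C$. The Efron–Stein inequality gives $\mathcal C(E,E)\le\mathbb E\,\Xi(E)$ almost everywhere, and this tends to zero as $E\to-\infty$. The limit point is thus unique.

Let $r(E)$ be the locally bounded boundary value of $\pi^{-1}\operatorname{Im}r_z(G(z))$. Stieltjes inversion of (18), with (10), gives

$$
\partial_E\mathcal C(E,E')=K(E,E')-\rho(E)\,\mathbb E\,\Xi(E')+\operatorname{Cov}(r(E),\Xi(E')).
$$

The last two terms are averages of rank-one operators with bounded factors. ∎

## IV. RESULTS AND DISCUSSION

### A. Exponent of the scree diagram

**Theorem 1.** *For every $\xi>0$ there are $c,C>0$ such that, for all large $N$,*

$$
c/k^2\le\lambda_k^{(N)}\le C/k^2\qquad(1\le k\le cN).
$$

*The upper bound holds for all $k$. For a finite ensemble and $2\le k\le c\min(M,N)$,*

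$$
\mathbb E\,\sigma_k^2\le CM/k^2,\qquad \mathbb P(\sigma_k^2<cM/k^2)\le e^{-cM}.
$$

*Proof.* Put $J=[E_--1,E_++1]$, $F(E)=\mathbb E\mathcal N(0)+N\int_0^E\rho$ and $\gamma_i=F^{-1}(i)$. By Proposition 4, $\mathbb E\mathcal N-F=O(\sqrt N)$ on $J$. By (17), all retained levels lie in $J$ except with probability $e^{-cN}$. This exception is negligible, since the moments of $\|H\|$ grow polynomially. Equation (17) also gives

$$
\mathbb E(E_i-\gamma_i)^4\le C/N^2. \tag{19}
$$

*Upper bound.* Put $s_i=F(E_i)$, $\delta(s)=\mathcal N(F^{-1}(s))-s$ and $\delta_i=\delta(s_i)=i-s_i$. By Lemma 1 and Proposition 4,

$$
E_i=\gamma_i-\frac{\delta_i}{N\rho(\gamma_i)}+O\big((E_i-\gamma_i)^2\big),\qquad \mathbb E(\delta(s)-\delta(s'))^2\le C|s-s'|. \tag{20}
$$

We claim that, for $1\le n\le N$ and retained $i,j$,

$$
\mathbb E\sum_{0<j-i<n}(\delta_i-\delta_j)^2\le CNn^2. \tag{21}
$$

Fix a large constant $R$, and consider first the pairs with $s_j-s_i\le Rn$. Cover $F(J)$ by $O(N/n)$ intervals of length at most $2Rn$, so that each such pair lies in one of them, say $(s,s']$. Put $\Lambda(y)=\min(y^2,n^2)$. Then $(\delta_i-\delta_j)^2\le C[\Lambda(\delta_i-\delta(s))+\Lambda(\delta_j-\delta(s))]$.

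The function $\delta$ has slope $-1$ and unit jumps at the $s_i$. Following a primitive of $\Lambda$ along it gives

$$
\sum_{s_i\in(s,s']}\int_{\delta_i-\delta(s)-1}^{\delta_i-\delta(s)}\Lambda=\int_s^{s'}\Lambda(\delta(t)-\delta(s))\,dt+\int_0^{\delta(s')-\delta(s)}\Lambda .
$$

We have $\Lambda(y)\le C\int_{y-1}^y\Lambda$ and $|\int_0^y\Lambda|\le ny^2$. By (20), the sum of $\Lambda(\delta_i-\delta(s))$ over one interval has mean at most $Cn^2$. Each index belongs to fewer than $2n$ pairs, so these pairs contribute $O(Nn^2)$.

Now take pairs with $\ell<s_j-s_i\le2\ell$, where $\ell=2^rRn\le CN$. Such a pair encloses one of $O(N/\ell)$ grid intervals of length $\ell/2$. That interval holds at most $n$ levels and is enclosed by at most $n^2$ pairs.

The number of isolated vertices has mean $\sim Ne^{-\xi}$ and variance $O(N)$, and their levels are independent Gaussians. For large $R$, a grid interval thus holds at most $n$ levels with probability $O(e^{-c\ell}+1/N)$. These pairs contribute at most $C\sum_\ell Nn^2\ell\,(e^{-c\ell}+1/N)\le CNn^2$. This proves (21).

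Cut the indices into blocks of length $n=\lceil N/k\rceil$, and replace each $\delta_i$ in (20) by its block average. By (19)–(21), a row of $\mathbf X$ has mean square distance at most $C/k$ from a fixed subspace of dimension $k+1$. Hence

$$
\sum_{j>k+1}\lambda_j^{(N)}\le C/k,\qquad \mathbb E\sum_{j>k+1}\sigma_j^2\le CM/k .
$$

Monotonicity gives the upper bounds, with (19) covering the first few $k$.

*Lower bound.* Fix a small $\epsilon$ and let $1/\epsilon\le n\le\epsilon N$. Cut the retained indices into blocks of length $n$, dropping the remainder. Cut $J$ into equal cells of length between $\epsilon n/N$ and $2\epsilon n/N$.

Condition on everything except the positions of the levels of isolated vertices inside their cells. This fixes the set of ranks occupied by each cell. Let $I_l\le n$ count the isolated levels in cells whose ranks all belong to block $l$.

On average, at least $cN$ isolated levels have their ranks in the blocks. At most $N/n+1$ cells straddle a block boundary. By Cauchy–Schwarz and Proposition 4, they hold on average at most $C\sqrt{(N/n)\,\epsilon nN}=C\sqrt\epsilon\,N$ levels. For small $\epsilon$, therefore, at least $c_1N/n$ blocks have $\mathbb EI_l\ge c_1n$.

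Take $n=\lfloor\min(c_1,\epsilon)N/k\rfloor$ and keep $k$ such blocks. Let $\vec v$ be a unit vector supported on them, with constant value $v_l$ on block $l$. Then $\sum_lv_l^2I_l$ is at most 1 and has mean at least $c_1$. It exceeds $c_1/2$ with probability at least $c_1/2$.

On this event, the cells counted in the $I_l$ contribute to $\vec v\cdot\vec E$ a sum of independent truncated Gaussians, with conditional variance at least $c/k^2$. This sum is conditionally independent of the remaining terms. It is log-concave, so its density is at most $Ck$. Consequently

$$
\mathbb P\big(|\vec v\cdot\vec E-y|\ge c/k\big)\ge c_1/4\qquad\text{for every real }y .
$$

The min–max principle gives $\lambda_k^{(N)}\ge c/k^2$.

For finite $M$ we use the small-ball method [18]. The sets $\{|\vec v\cdot\vec E|\ge c/k\}$ form a class of Vapnik–Chervonenkis dimension $O(k)$. For $M\ge Ck$, with probability at least $1-e^{-cM}$, each of them contains at least $c_1M/8$ rows. Then $\|\mathbf X\vec v\|^2\ge cM/k^2$ for all such $\vec v$. ∎

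Theorem 1 limits any GOE branch. If $k_1\le k_2$ and $k_2\lambda^{(N)}_{k_2}\ge\frac12k_1\lambda^{(N)}_{k_1}$, then $k_2/k_1$ is bounded independently of $N$. At fixed $\xi$, a $1/k$ branch running from $k\propto\sqrt N$ to $k\propto N$ is therefore impossible.

### B. Amplitude of the scree diagram

**Theorem 2.** *For every $\xi>0$, the limits $\lambda_k=\lim_N\lambda_k^{(N)}$ exist and satisfy Eq. (1).*

*Proof.* **Step 1: the limiting operator.** We use Ghosh's argument for sample quantiles [19]. The event $\sqrt N(E_i-\gamma_i)\le y$ is the event $\mathcal N(\gamma_i+y/\sqrt N)\ge i$. By Proposition 4,

$$
N^{-1/2}\big[\mathcal N(\gamma_i+y/\sqrt N)-\mathcal N(\gamma_i)\big]-y\rho(\gamma_i)\to0
$$

in probability, uniformly in $i$. Applying this on a finite grid of values of $y$ gives

$$
\sqrt N(E_i-\gamma_i)+\frac{\mathcal N(\gamma_i)-i}{\sqrt N\rho(\gamma_i)}\to0 .
$$

By (17) and (19), this also holds in mean square. Thus $N\operatorname{Cov}(E_i,E_j)=\mathcal C(\gamma_i,\gamma_j)/[\rho(\gamma_i)\rho(\gamma_j)]+o(1)$ uniformly. Hence $\lambda_k^{(N)}$ tends to the $k$th eigenvalue of $\rho^{-1/2}\mathcal C\rho^{-1/2}$ on $L^2(E_-,E_+)$.

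We compare $\mathcal C$ with

$$
\mathcal C_0(E,E')=\int_{-\infty}^{\min(E,E')}\rho_{\rm pp},\qquad K_0:=\partial_E\mathcal C_0=\rho_{\rm pp}(E)\mathbf 1\{E<E'\}.
$$

For bounded $f,g\ge0$ on a finite interval, the operator $\mathcal Vh(E)=f(E)\int_{E_-}^Egh$ has singular values satisfying $k\sigma_k(\mathcal V)\to\pi^{-1}\int fg$ [20]. With $f=\rho^{-1/2}$ and $g=\rho_{\rm pp}^{1/2}$, the operator $\rho^{-1/2}\mathcal C_0\rho^{-1/2}$ equals $\mathcal V\mathcal V^*$ up to rank one. It therefore obeys (1).

Fix a real $\theta\in C_c^\infty$ equal to 1 on $[E_-,E_+]$. By Ky Fan's inequality, it remains to prove

$$
\sigma_k(\Delta)=o(k^{-2}),\qquad \Delta=\theta(\mathcal C-\mathcal C_0)\theta . \tag{22}
$$

**Step 2: a positive operator.** On $L^2(\mathbb R)$ put $D=-i\partial$, $\mathsf s=\operatorname{sgn}D$ and $a(s)=|s|/(1+s^2)$. Write $\equiv$ for equality modulo trace class, and $\|\cdot\|_1$, $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms. We use two facts.

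- If $g$ is a Schwartz function, then $[\mathsf s,g]\equiv0$. In Fourier space its blocks are restrictions of Schwartz kernels.
- A kernel is trace class if it is continuous, smooth up to the diagonal from each side, and exponentially decaying with its derivatives. Indeed, $1-\partial_x^2+x^4$ has a trace-class inverse, and its product with such a kernel is bounded.

Define $Wf(V)=\int f\,d\mu_V$. By (10), $W$ is a contraction of $L^2$ and $W^*g(E)=\int g\,d\omega_{Y(E)}$. For $\operatorname{Im}\zeta<0$, $W^*$ sends $(V-\zeta)^{-1}$ to $(Y(E)-\zeta)^{-1}$, so it preserves the Hardy space of the upper half-plane. Being real, it also preserves the conjugate space. Hence $W$ commutes with $\mathsf s$.

The operator $ia(D)\mathsf s$ has kernel $\kappa(V,V')=\frac12\operatorname{sgn}(V'-V)e^{-|V-V'|}$. By the second fact,

$$
\nu(V)\mathbf 1\{V<V'\}-\nu(V)\int_{-\infty}^{V'}\nu-\sqrt{\nu(V)\nu(V')}\,\kappa(V,V')\equiv0 .
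$$

Substitute $(U,U')$ for $(V,V')$, average, and multiply by $\theta$ on both sides. The middle term becomes an average of rank-one operators with bounded factors. Moving $\mathsf s$ to the right, we get $\theta K\theta\equiv iA\mathsf s$, where

$$
A=\theta\,\mathbb E\big[W^*\sqrt\nu\,a(D)\sqrt\nu\,W\big]\theta\ \ge\ 0 .
$$

The second fact also gives $\theta K_0\theta\equiv iA_0\mathsf s$, with $A_0=\theta^2\rho_{\rm pp}\,a(D)$. The kernels $\mathcal C$ and $\mathcal C_0$ are locally trace class by Mercer's theorem. Proposition 5 therefore yields

$$
\partial\Delta\equiv\theta(K-K_0)\theta\equiv i(A-A_0)\mathsf s. \tag{23}
$$

**Step 3: equality of traces.** Let $\varphi\in C_c^\infty(\mathbb R\setminus\{0\})$ be real and even, and put $\varphi_t=\varphi(D/t)$. As $t\to\infty$, $\varphi_t\to0$ strongly, so $\|\varphi_tT\varphi_t\|_1\to0$ for every trace-class $T$. By (23), there is an odd Schwartz function $j$ such that

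$$
\operatorname{Tr}\varphi_t(A-A_0)\varphi_t=\iint j(x)\,\theta(E)\,\theta(E+\tfrac xt)\,(K-K_0)(E,E+\tfrac xt)\,dE\,dx+o(1).
$$

Split the expectation defining $K$ according to Lemma 2, and apply Lemma 3(i). The event $Y'(E)<\infty$ contributes the limit $\rho_{\rm pp}(E)\mathbf 1\{x>0\}$, which cancels $K_0$. On the event $\operatorname{Im}Y(E)>0$, $\omega_{Y(E+x/t)}\to\omega_{Y(E)}$ in total variation, so the limiting contribution does not depend on $x$. Since $j$ is odd and the kernels are bounded,

$$
\operatorname{Tr}\varphi_t(A-A_0)\varphi_t\to0. \tag{24}
$$

**Step 4: from the trace to the trace norm.** Equation (24) alone would allow correlations between distant energies that change the amplitude. Positivity excludes them.

Take an even $\alpha\in C_c^\infty(\mathbb R\setminus\{0\})$ with $0\le\alpha(s)<1/|s|$. Define $A_t$ like $A$, with $t^{-1}\alpha(D/t)$ in place of $a(D)$. Then $A_t\le A$ for large $t$. If $\check\alpha$ is the inverse Fourier transform of $\alpha$, the kernel is

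$$
A_t(E,E')=\theta(E)\theta(E')\,\mathbb E\big[\sqrt{\nu(U)\nu(U')}\,\check\alpha(t(U-U'))\big].
$$

The uniformly bounded functions $\beta_t(E,x)=A_t(E,E+x/t)$ have three properties.

- They converge locally in measure to $\theta(E)^2\,\mathbb E[\nu(Y)\check\alpha(xY');\,Y'<\infty]$, with $Y$ and $Y'$ evaluated at $E$. This follows from Lemmas 2 and 3(i), because $U$ has a bounded conditional density when $\operatorname{Im}Y(E)>0$.
- They satisfy $\int|\beta_t|\,dx\le C$, because $\int\omega_{Y(E')}(dV)\,dE'=dV$ by (10).
- They tend to zero as $|x|\to\infty$, uniformly in $t$ and $E$, by Lemma 3(ii) with $\epsilon=|x|^{-1/2}$.

The convergence therefore holds in $L^2(dE\,dx)$. By Plancherel's theorem,

$$
\lim_{t\to\infty}t\,\|(A_t-A_0)\varphi_t\|_2^2=\iint\theta(E)^4\varphi(s)^2\Big(\frac{\rho_{\rm pp}(E)}{|s|}-\mathbb E\Big[\frac{\nu(Y)}{Y'}\,\alpha\Big(\frac s{Y'}\Big);\,Y'<\infty\Big]\Big)^2\frac{dE\,ds}{2\pi}.
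$$

Call this limit $\varepsilon_\alpha^2$. By (10) and dominated convergence, $\varepsilon_\alpha\to0$ as $\alpha(s)\uparrow1/|s|$. Since $\|\varphi_t\mathbf 1_{\operatorname{supp}\theta}\|_2\le C\sqrt t$, we have $\|\varphi_t(A_t-A_0)\varphi_t\|_1\le C\varepsilon_\alpha+o(1)$. The trace norm of the positive operator $\varphi_t(A-A_t)\varphi_t$ equals its trace, so

$$
\|\varphi_t(A-A_0)\varphi_t\|_1\le|\operatorname{Tr}\varphi_t(A-A_0)\varphi_t|+2\|\varphi_t(A_t-A_0)\varphi_t\|_1 .
$$

Together with (23) and (24), this proves

$$
\|\varphi_t\,\partial\Delta\,\varphi_t\|_1\to0. \tag{25}
$$

**Step 5: proof of (22).** Let $\Pi_<$, $\Pi$ and $\Pi_>$ project on $|D|<\epsilon k$, $\epsilon k\le|D|\le Rk$ and $|D|>Rk$. By (25), $\|\Pi\Delta\Pi\|_1=o(1/k)$.

Let $T$ be either of the positive operators $\theta\mathcal C\theta$ and $\theta\mathcal C_0\theta$. Proposition 4 and the boundedness of $\rho_{\rm pp}$ give $\operatorname{Tr}(|e^{ihD}-1|^2T)\le C|h|$. Averaging over $|h|\le2/t$ gives $\operatorname{Tr}(\mathbf 1\{|D|\ge t\}T)\le C/t$. Cauchy–Schwarz then bounds the blocks containing $\Pi_>$, and

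$$
\|(1-\Pi_<)\Delta(1-\Pi_<)\|_1\le\frac{C(\epsilon R)^{-1/2}+o(1)}k .
$$

Fix $\epsilon$ small. Expanding the Fourier kernel $e^{-isE}$ to $\lfloor k/4\rfloor$ terms shows that $\Pi_<\mathbf 1_{\operatorname{supp}\theta}$ is within $Ce^{-ck}$ of an operator of rank at most $k/4$. The rest of $\Delta$ is thus within $Ce^{-ck}$ of an operator of rank at most $k/2$. It follows that $\limsup k^2\sigma_k(\Delta)\le C(\epsilon R)^{-1/2}$. Letting $R\to\infty$ proves (22). ∎

### C. Dependence on the average degree

Let $\mathcal E=\{E:\mathbb P(\operatorname{Im}Y(E)>0)>0\}$ be the set of extended energies, which supports the absolutely continuous spectrum of the tree. Write $\rho_{q\xi}$ for the density of states at average degree $q\xi$.

**Theorem 3.** *Almost everywhere, $\rho_{\rm pp}=q\rho_{q\xi}$ on $\mathcal E$ and $\rho_{\rm pp}=\rho$ off $\mathcal E$. The amplitude satisfies $0<\mathcal A\le E_+-E_-$, with equality exactly when $\mathcal E\cap[E_-,E_+]$ is a null set. In particular, equality holds for $\xi\le1$. As $\xi\to\infty$,*

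$$
\lim_{k\to\infty}k^2\lambda_k=(1+o(1))\sqrt{\frac{8\xi\,\mathbb Ew^2}{\pi}}\;e^{-\xi}. \tag{26}
$$

*Proof.* Off $\mathcal E$, Lemma 2 and (10) give $\rho_{\rm pp}=\rho$. On $\mathcal E$, the event $\operatorname{Im}Y(E)>0$ has probability $1-q$ by (11), so it coincides with the event that the tree is infinite. Conditioned to be finite, the tree has Poisson$(q\xi)$ offspring. Thus $\rho_{\rm pp}=q\rho_{q\xi}<\rho$ there. Only (26) remains, and from now on constants do not depend on $\xi$.

First let $E\notin\mathcal E$. Then $Y'=1+\sum_iw_i^2G_i^2Y_i'$ is almost surely finite. Integration over $V$ gives $p:=\frac12\mathbb P(|wG|\ge1)\ge c\,\mathbb E\nu(Y)=c\rho(E)$. Choose $y$ with $\mathbb P(Y'<y)\le p\le\mathbb P(Y'\le y)$. A child has $w_i^2G_i^2Y_i'\ge y$ with probability at least $p$, and one such child forces $Y'>y$. Hence $p\le e^{-\xi p}$, and

$$
\rho(E)\le C\xi^{-1}\log\xi\qquad\text{for almost every }E\notin\mathcal E. \tag{27}
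$$

Next we estimate $\rho$. Put $\varkappa=\xi\mathbb Ew^2$, $\zeta=z+\varkappa m$ and $I=\varkappa\int_0^\infty s|\psi_z|\,ds$. Since $B(x)=x\mathbb Ew^2+O(x^2)$, Eq. (6) gives

$$
\psi_z(s)=\exp\big[is\zeta+O((1+I)s^2)\big].
$$

Fix $\epsilon>0$, and let $|E|\le(2-\epsilon)\sqrt\varkappa$ and $\eta\le\sqrt\varkappa$. The polynomial $\zeta^2-z\zeta+\varkappa$ has one root in the lower half-plane. The other root, $\zeta_+$, satisfies $\operatorname{Im}\zeta_+\ge2c_0\sqrt\varkappa$ for some $c_0=c_0(\epsilon)\le1$. Consider the conditions

$$
\operatorname{Im}\zeta\ge c_0\sqrt\varkappa,\qquad I\le5/c_0^2,
$$

which hold at $\eta=\sqrt\varkappa$. Whenever they hold, $|\psi_z(s)|\le e^{-c_0\sqrt\varkappa s/2}$ for $s\le c\sqrt\varkappa$, while $|\psi_z(s)|\le e^{-s^2/2}$ for all $s$. This gives $I\le4/c_0^2+o(1)$ and $m=-1/\zeta+O(\varkappa^{-3/2})$, hence $\zeta=\zeta_++O(\varkappa^{-1/2})$. Both conditions then hold strictly, so by continuity they persist as $\eta\downarrow0$. Therefore

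$$
\rho(E)=\frac{\sqrt{4\varkappa-E^2}}{2\pi\varkappa}+O(\varkappa^{-3/2}).
$$

For small $\epsilon$ this range contains $[E_-,E_+]$, and $\pm E_\pm\asymp\sqrt\varkappa$. By (27), almost every energy of the window belongs to $\mathcal E$ when $\xi$ is large.

Finally, $\rho_{q\xi}=e^{-q\xi}\nu+\tilde\rho$, with $\tilde\rho\ge0$ and $\int\tilde\rho\le q\xi$. Since $q\sim e^{-\xi}$, Cauchy–Schwarz gives $\int_{E_-}^{E_+}\sqrt{\tilde\rho}\to0$. Dominated convergence yields $\mathcal A^2\sim e^{-\xi}\,\pi\sqrt\varkappa\,(\int\sqrt\nu)^2$. As $(\int\sqrt\nu)^2=\sqrt{8\pi}$, this is (26). ∎

These results are compatible with the finite-size data of Ref. [3], because the constants in Theorem 1 depend on $\xi$. At $\xi=8$ and $N=1000$, for example, the mean number of isolated vertices is below one. Such networks are too small to display the asymptotic regime.

## V. CONCLUSIONS

For ER networks with Gaussian self-edges, the scree diagram has exponent 2 at every fixed average degree, over a range of modes proportional to $N$. A $1/k$ branch can cover only a bounded ratio of mode numbers. The effect of the degree appears in the amplitude (1). It takes its Poisson value exactly when the window contains no extended states, and it is exponentially small at large degree. The scree diagram thus measures an integral of the localized fraction from eigenvalues alone, without unfolding.

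Two questions remain open. The exact amplitude is proved with $N\to\infty$ taken first, and for $k$ growing with $N$ we have only matching orders of magnitude. Also, the proofs use the Gaussian self-edges, so they do not cover standard ER networks, whose density of states has atoms.
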